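# The Synthesis Problem for PCTL\* in Stochastic Games is Decidable up to Any Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability of the probabilistic temporal logic PCTL is highly undecidable, and hence so is the synthesis of probabilistic programs from PCTL specifications. We show that an arbitrarily small tolerance on the probability bounds makes synthesis decidable, even for PCTL\* and against an adversarial environment. Given a finite turn-based stochastic game, a formula, and $\delta>0$, our algorithm either proves that no controller satisfies the formula, or returns a finite-state controller that meets every almost-sure bound exactly and every other bound up to $\delta$. Consequently, exact synthesis is solvable for all probability bounds outside a set of measure zero.

## 1 Introduction

Church [16] asked for an algorithm that turns a logical specification into a program meeting it against every behaviour of the environment. Büchi and Landweber [12] found one for $\omega$-regular specifications, and synthesis algorithms for LTL [23] and CTL\* [21] followed. The classical theory rests on two facts: realizability is decidable, and every realizable specification has a finite-state implementation.

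For probabilistic programs, the standard specification languages are PCTL [20] and PCTL\*, interpreted over Markov decision processes [7]. For example,
$$\mathsf A_{\ge1}\,\mathtt G\,\big(\mathit{request}\Rightarrow \mathsf A_{\ge 0.99}(\neg\mathit{failure}\ \mathtt U\ \mathit{grant})\big)$$
says that each request is safely granted with probability at least $0.99$, whatever the environment does. Both classical facts fail here, even without an environment. Some formulae have only infinite models [10], and Chodil and Kučera proved that finite satisfiability is undecidable [14] and general satisfiability is $\Sigma^1_1$-hard [15]. They conclude [15] by asking where the limits of automatic synthesis from PCTL lie.

In this paper, we prove that *both classical facts are restored by an arbitrarily small tolerance on the probability bounds*. This holds for all of PCTL\*, and for programs that control a stochastic system against an adversary.

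**Related work.** Controller synthesis for PCTL goes back to [4]. For history-dependent strategies it is highly undecidable already in Markov decision processes [9]. The known positive results restrict the strategies or the logic, for instance to qualitative bounds [11], bounded time windows [8], or certain safety formulae [26].

For games, the closest results concern conjunctions $\bigwedge_i\mathsf A_{\ge r_i}\mathtt F\,p_i$ without nesting. Chen et al. [13] approximate the achievable bounds in stopping games by iterating an operator on convex sets. Ashok et al. [3] remove the stopping assumption by also lowering these sets inside end components. Our pruning operator descends from these two. In their setting all obligations are issued once, at the start. A nested formula issues new obligations forever, while older ones remain pending for as long as the environment likes. We know of no earlier terminating procedure for nested unbounded quantitative operators against an adversary.

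Our notion of tolerance follows error-tolerant model checking [18] and $\delta$-decidability [19]. Describing a strategy by promised continuation values is standard in repeated games [2], and martingale certificates are standard in probabilistic verification (see, e.g., [1]).

**Our contribution.** We give an algorithm that takes a finite turn-based stochastic game, a PCTL\* formula $\varphi$, and a rational $\delta>0$. It either reports correctly that no controller, even an infinite one, satisfies $\varphi$, or it returns a finite controller satisfying $\varphi$ up to $\delta$ (Theorem 11). Almost-sure bounds are not relaxed. It follows that the undecidability of exact synthesis is confined to a null set of probability bounds (Corollary 12). We prove termination, but no bound on the running time.

These results use the semantics of [7], where each probabilistic operator quantifies over the behaviours of the environment. If a single behaviour is fixed for the whole formula, as in [9], we show that tolerance does not restore decidability (Theorem 13).

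There are two main technical ingredients. Theorem 4 replaces any compact system of vector-valued submartingales by a finite one, although an adversary selects the moves and individual coordinates are restarted infinitely often. Section 5 gives a closed convex condition that captures all liveness requirements up to tolerance, and realizes it by rare, mutually compensating lotteries.

## 2 Preliminaries

Distances between vectors are measured in the maximum norm. We use three facts from probability theory [25].

- Bounded submartingales converge almost surely and in mean.
- The conditional probability of an event, given the first $n$ steps of a run, converges almost surely to its indicator (*Lévy's law*).
- If the conditional probabilities of successive events, each given the past, have an infinite sum, then almost surely infinitely many of them occur (the *conditional Borel–Cantelli lemma*).

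### 2.1 The Logic PCTL\*

A *Markov decision process* (MDP) has a countable set $S$ of states labelled by sets of atomic propositions, a finite non-empty set $\Sigma$ of *inputs*, and a distribution $\Delta(s,a)$ on $S$ for all $s\in S$ and $a\in\Sigma$. A *run* is a sequence $s_0a_0s_1a_1\ldots$ with $\Delta(s_n,a_n)(s_{n+1})>0$. A *history* is a prefix of a run ending in a state. A *scheduler* maps histories to distributions on $\Sigma$. Together with a starting state, it determines a probability measure on runs.

**Definition 1 (PCTL\*).** State and path formulae are given by
$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf A_{\rhd r}\Phi\mid\mathsf E_{\rhd r}\Phi,\qquad
\Phi::=\varphi\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\mathtt X\Phi\mid\Phi\,\mathtt U\,\Phi\mid\mathtt G\Phi .$$
The *bound* $\rhd r$ is either ${\ge}r$ with $r\in[0,1]$, or ${>}r$ with $r\in[0,1)$. In inputs to algorithms, $r$ is rational.

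Path formulae have their usual LTL meaning, and $\mathtt F\Phi$ stands for $\mathit{true}\,\mathtt U\,\Phi$. A state satisfies $\mathsf A_{\rhd r}\Phi$ (or $\mathsf E_{\rhd r}\Phi$) if the probability of $\Phi$ from that state is $\rhd\, r$ under every (or some) scheduler. Negations and upper bounds are expressible by duality.

The *relaxation* $\varphi^\delta$ keeps every bound ${\ge}1$ and replaces every other bound $\rhd r$ by ${\ge}\max\{0,r-\delta\}$. All connectives are monotone, so $\varphi$ implies $\varphi^\delta$.

An *end component* is a non-empty set $\mathcal E$ of state–input pairs such that all successors of its pairs are states of $\mathcal E$, and these states are strongly connected through pairs of $\mathcal E$. We need the following facts about finite MDPs (see [7] and [5, Chapter 10]).

- **(F1)** Under every scheduler, the pairs occurring infinitely often almost surely form an end component.
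- **(F2)** The minimal and maximal probabilities of an LTL property are attained. They are computable for rational transition probabilities, so PCTL\* model checking is decidable.
- **(F3)** If the supports of all $\Delta(s,a)$ are fixed, these extremal probabilities are continuous in $\Delta$, and whether they equal $1$ does not depend on $\Delta$.

For (F3), recall that a maximal probability is a maximum, over finitely many memoryless schedulers of a product MDP, of the probability of reaching a set determined by the supports.

### 2.2 Stochastic Games and Controllers

**Definition 2.** A *game* $\mathcal G$ has a finite set $V$ of labelled *vertices* partitioned into *blocks*, a set $V_0\subseteq V$ of initial vertices, a finite non-empty set $\Sigma$ of inputs, and a rational distribution $P(e)$ on blocks for every *edge* $e\in V\times\Sigma$.

A *controller* is an MDP $(S,\Sigma,\Delta)$ with an initial state $s_0$ and a label-preserving map $v:S\to V$ such that $v(s_0)\in V_0$ and
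$$\sum_{t:\ v(t)\in B}\Delta(s,a)(t)=P(v(s),a)(B)\qquad\text{for all } s,\ a \text{ and all blocks } B .$$
It *satisfies* $\varphi$ if $s_0\models\varphi$. A formula is *realizable* if some controller satisfies it.

Thus, in one step the environment chooses an input, chance draws a block, and the controller chooses a vertex of that block and updates its state, possibly at random. The state of the controller is visible to the environment and to nested operators. Every history-dependent randomized strategy is a controller whose states are histories.

An ordinary turn-based stochastic game has this form. The successors of each vertex of the controlling player are copied into one block, and all other moves lead to singleton blocks. In Church's setting, vertices are input–output pairs and blocks are determined by the input. The game with one input and one block containing all labellings has all Markov chains as its controllers. Hence exact realizability is $\Sigma^1_1$-hard by [15].

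## 3 Certifying Formulae by Promises

This section introduces the problem that we actually solve and explains the two obstacles to solving it.

### 3.1 Contracts

A controller can justify a formula by attaching to each state a vector of *promises*, which are lower bounds on the probabilities of its pending obligations. While a coordinate is *active*, its promise must be passed on to the successors. When it is inactive, it may be reused for a new obligation.

**Definition 3.** A *contract* consists of a game, a finite set $D$ of coordinates, and

- a rational polytope $C_v\subseteq[0,1]^D$, possibly empty, for each vertex $v$;
- a set $\mathit{Act}(e)\subseteq D$ for each edge $e$;
- a set $Z(W)\subseteq I(W)$ for each non-empty set $W$ of edges, where $I(W)=\bigcap_{e\in W}\mathit{Act}(e)$.

An *$\varepsilon$-solution* is a controller together with a map $x:S\to[0,1]^D$ satisfying the following.

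- **(S1)** For every $s$, the vector $x(s)$ is within distance $\varepsilon$ of a point of $C_{v(s)}$.
- **(S2)** $x_i(s)\le\sum_t\Delta(s,a)(t)\,x_i(t)$ whenever $i\in\mathit{Act}(v(s),a)$.
- **(S3)** From every state and under every scheduler, almost every run satisfies $x_i(s_n)\to0$ for all $i\in Z(W)$, where $W$ is the set of edges $(v(s_n),a_n)$ played infinitely often.

A *solution* is a $0$-solution.

Intuitively, $Z(W)$ contains the obligations that stay pending and are violated when the run settles in $W$. Section 6 translates formulae into contracts.

### 3.2 Two Obstacles

The first obstacle is that *rounding errors accumulate*. If promises are rounded to a grid, every step may lose a little, and the environment decides how many steps an obligation lasts. Moreover, one coordinate may be restarted constantly and need frequent rounding, while another changes so slowly that it can afford almost none. The environment also decides which coordinate is the slow one, and it may change this decision. Section 4 overcomes this obstacle.

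The second obstacle is that *(S3) is not preserved under limits*. Controllers that fulfil an obligation later and later converge to one that never fulfils it. Yet we need compact sets of promises, both for rounding and for obtaining finite refutations. Section 5 therefore replaces (S3) by a closed condition. Roughly speaking, wherever the environment can trap the play, the current promise must be dominated by an average of promises at points that end the trap.

## 4 Representing Compact Sets of Promises by Finitely Many Points

A *system* consists of finite sets $V$ and $D$, a compact set $K\subseteq V\times[0,1]^D$, and a finite set of *moves* at each point $\xi=(v(\xi),x(\xi))$ of $K$. A move $m$ at $\xi$ has a finitely supported distribution $\mu_m$ on $K$ and a set $\mathit{Act}(m)\subseteq D$ such that
$$x_i(\xi)\le\sum_\zeta\mu_m(\zeta)\,x_i(\zeta)\qquad\text{for all } i\in\mathit{Act}(m).\tag{1}$$
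We assume nothing about how the moves depend on $\xi$.

A *skeleton* is a finite set of *nodes*, each located at a point of $K$, together with a successor function. Several nodes may share a point. A node $\nu$ inherits the vertex $v(\nu)$, the vector $x(\nu)$, and the moves of its point. For each move $m$ at $\nu$ and each $\zeta$ in the support of $\mu_m$, the successor $\mathit{next}(\nu,m,\zeta)$ is a node with vertex $v(\zeta)$. The *$i$-error* of this transition is $|x_i(\mathit{next}(\nu,m,\zeta))-x_i(\zeta)|$.

A *walk* starts at any node. It repeatedly selects a move $m$, depending on the past, samples $\zeta$ from $\mu_m$, and proceeds to the successor node. It may stop at any time, and its length is bounded. An *$i$-walk* uses only moves in which $i$ is active. The skeleton has *precision* $\gamma$ if, for each $i$, every $i$-error is at most $\gamma$ and the expected sum of $i$-errors along every $i$-walk is at most $\gamma$.

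In a *partial* skeleton, the successors of some moves are left undefined, and walks do not use these moves.

**Theorem 4.** *For every system, every $\xi_0\in K$, and every $\varepsilon>0$, there is a skeleton of precision $\varepsilon$ with a node, called the root, located at $\xi_0$.*

*Proof.* Let $J$ be the set of coordinates that are inactive in at least one move, and let $I=D\setminus J$. We use induction on $k=|J|$. For $k=0$, the argument below does not invoke the induction hypothesis. A *subsystem* consists of a compact subset of $K$ and some of the moves at its points, all supported in that subset.

*Step 1: Rounds.* A *round* is a partial skeleton with a root, whose undefined moves are called *exits*, and which has the following property:

> (R) On every path that starts at the root and ends by taking an exit, each coordinate of $J$ is inactive in at least one move, the exit included.

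We claim that every subsystem has a round of any precision $\gamma>0$, rooted at any given point. For $k=0$, take a single node and declare all its moves to be exits.

Let $k>0$. For $X\subsetneq J$, let $\mathcal K_X$ be the given subsystem restricted to the moves whose inactive coordinates all lie in $X$. The induction hypothesis applies to $\mathcal K_X$. Start with a skeleton for $\mathcal K_\emptyset$ of precision $\gamma/k$, rooted at the given point. Suppose that a node of a skeleton for $\mathcal K_X$ has a move $m$ that belongs to the subsystem but not to $\mathcal K_X$. Put $X'=X\cup(D\setminus\mathit{Act}(m))$.

- If $X'=J$, declare $m$ an exit.
- Otherwise, send each $\zeta$ in the support of $\mu_m$, without error, to the root of a fresh skeleton for $\mathcal K_{X'}$ of precision $\gamma/k$, rooted at $\zeta$.

Since $X'$ is strictly larger than $X$, the construction is finite and a walk meets at most $k$ of these skeletons. The result has precision $\gamma$ and satisfies (R).

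*Step 2: Modules.* We may assume $d=|D|\ge1$ and $\varepsilon\le1$. Put $\gamma=\varepsilon/(8d)$ and $\Theta(\xi)=\sum_{i\in I}x_i(\xi)^2$. The *gain* of a move $m$ at $\xi$ is $\sum_\zeta\mu_m(\zeta)\Theta(\zeta)-\Theta(\xi)$. By (1) and $x_i(\xi)\ge0$, the gain is at least
$$\sum_\zeta\mu_m(\zeta)\sum_{i\in I}\big(x_i(\zeta)-x_i(\xi)\big)^2 .$$
So gains are non-negative. A move of gain zero is *calm*, and it leaves all coordinates of $I$ unchanged. Two points are *close* if they have the same vertex and their distance is less than $\gamma$.

For $y\in[0,1]^I$, let $K_y$ be the set of points of $K$ whose $I$-coordinates equal $y$. With its calm moves, $K_y$ is a subsystem. For each non-empty $K_y$, we build a finite *module* in three stages.

1. Choose a finite $R_y\subseteq K_y$ such that every point of $K_y$ is close to a point of $R_y$. Include $\xi_0$ if it lies in $K_y$. At each point of $R_y$, root a round for $K_y$ of precision $\gamma$. These are the *calm rounds*. Send each outcome of their exits to the root of a calm round of this module that is close to it.
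2. Call a non-calm move at a node of a calm round a *jump*. There are finitely many jumps, so we can choose $\rho_y\in(0,1]$ no larger than any of their gains.
3. Send each outcome $\zeta$ of each jump, without error, to the root of a fresh round for the *whole* system, rooted at $\zeta$ and of precision $\gamma\rho_y$. These are the *fine rounds*.

Only the exits of fine rounds remain undefined.

*Step 3: Selecting finitely many modules.* Let $O_y$ be the set of points $\zeta\in K$ that are close to a point of $R_y$ and satisfy $|x_i(\zeta)-y_i|<\gamma\rho_y$ for all $i\in I$. This set is open in $K$ and contains $K_y$. By compactness, finitely many sets $O_y$ cover $K$. Keep their modules and the module of $\xi_0$.

Send each outcome $\zeta$ of an exit of a fine round to a retained module with $\zeta\in O_y$, namely to the root of one of its calm rounds that is close to $\zeta$. Call such a transition an *entry* into module $y$. We now have a skeleton in which every single error is at most $\gamma$.

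*Step 4: Errors in a coordinate $j\in J$.* Every round other than the one in which a walk starts is entered at its root, as is the starting round when it is re-entered. By (R), a $j$-walk cannot take an exit of a round that it entered at the root. Hence it takes at most one exit and spends time in at most three rounds: the starting round, a calm round, and a fine round. Its expected total $j$-error is at most $4\gamma\le\varepsilon$.

*Step 5: Errors in the coordinates of $I$.* Fix any walk. Let $g$ be the expected total gain of its jumps. Let $\eta$ be the maximum, over $i\in I$, of its expected total $i$-error. Such errors have only two sources.

- A fine round of module $y$ contributes at most $\gamma\rho_y$ in expectation. It is *preceded* by a jump of gain at least $\rho_y$.
- An entry into module $y$ contributes at most $\gamma\rho_y$. Unless it is the last entry, it is *followed*, before the next entry, by a jump of gain at least $\rho_y$.

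Therefore $\eta\le\gamma g+\gamma(g+1)$.

On the other hand, $\Theta$ takes values in $[0,d]$. Each move raises its expectation by the gain, and rounding lowers it by at most twice the sum of the errors in $I$. Hence $g-2d\eta\le d$. Together these give $\eta\le\gamma(2d+4d\eta+1)$. Since $4d\gamma\le\frac12$, we obtain $\eta\le 2\gamma(2d+1)\le\varepsilon$. ∎

The order of the choices is essential. The number $\rho_y$ may be arbitrarily small, but it is fixed *before* we decide which points may be rounded to $y$. Thus an entry is paid for by the next jump, not by the previous one.

**Corollary 5.** *For every system, $\xi_0\in K$, and $\varepsilon>0$, there is a skeleton rooted at $\xi_0$ and a vector $z(\nu)\in[0,1]^D$ for each node $\nu$ such that*

*(a) $z_i(\nu)\le\sum_\zeta\mu_m(\zeta)\,z_i(\mathit{next}(\nu,m,\zeta))$ for every move $m$ at $\nu$ and every $i\in\mathit{Act}(m)$;*

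*(b) $z(\nu)$ is within $\varepsilon$ of $x(\nu)$, and $z(\mathit{next}(\nu,m,\zeta))$ is within $\varepsilon$ of $x(\zeta)$.*

*Proof.* Take a skeleton of precision $\varepsilon/2$. Let $\mathit{err}_i(\nu)\le\varepsilon/2$ be the supremum of the expected total $i$-errors of $i$-walks from $\nu$. If $i\in\mathit{Act}(m)$, then $\mathit{err}_i(\nu)$ is at least the expected $i$-error of $m$ plus the expected value of $\mathit{err}_i$ at the successor. With (1), this shows that $x_i-\mathit{err}_i$ satisfies (a). So does $z_i=\max\{0,x_i-\mathit{err}_i\}$, and (b) is immediate. ∎

## 5 Constructing the Controller

Throughout this section we fix a contract.

### 5.1 Traps and Guards

For a set $W$ of edges, let $V(W)$ be the set of their vertices. A non-empty $W$ is a *trap* if, for each $e\in W$, every block in the support of $P(e)$ meets $V(W)$. As long as the environment plays edges of a trap, the controller is able to stay in $V(W)$.

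For each trap $W$ and each $e\in W$, we add a coordinate $(W,e)$, called a *guard*. It is active exactly on $W\setminus\{e\}$. It must be $0$ at the vertex of $e$, and elsewhere it ranges freely over $[0,1]$. The sets $Z(\cdot)$ are unchanged. From now on, $D$, $C_v$ and $I(\cdot)$ include the guards. Dropping the guards from an $\varepsilon$-solution gives an $\varepsilon$-solution of the original contract.

Conversely, every solution of the original contract extends to the guards. Let $h_{W,e}(s)$ be the supremum, over all schedulers, of the probability that a run from $s$ plays $e$ before playing any edge outside $W$. Put
$$x_{(W,e)}(s)=1-h_{W,e}(s).\tag{2}$$
This is $0$ at the vertex of $e$. It satisfies (S2), because after an edge of $W\setminus\{e\}$ a scheduler can continue almost optimally from every successor.

### 5.2 Pruning the Promises

Let $K\subseteq V\times[0,1]^D$. For a trap $W$, let $\mathit{Esc}_W(K)$ be the set of points $\zeta\in K$ such that the block of $v(\zeta)$ meets $V(W)$ and at least one of the following holds.

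- **(E1)** $v(\zeta)\notin V(W)$.
- **(E2)** $x_i(\zeta)=0$ for all $i\in Z(W)$.
- **(E3)** $x_{(W,e)}(\zeta)=1$ for some $e\in W$.

So the controller has left the trap, or owes nothing that the trap would violate, or promises to confine the play to a smaller trap.

A finitely supported distribution $\mu$ *covers $\xi$ on* $A\subseteq D$ if $x_i(\xi)\le\sum_\zeta\mu(\zeta)x_i(\zeta)$ for all $i\in A$. Let $\mathit{Prune}(K)$ be the set of all $\xi\in K$ satisfying two conditions.

- **Step.** For each edge $e=(v(\xi),a)$, some distribution on $K$ that induces $P(e)$ on blocks covers $\xi$ on $\mathit{Act}(e)$.
- **Escape.** For each trap $W$ with $v(\xi)\in V(W)$, some distribution on $\mathit{Esc}_W(K)$ covers $\xi$ on $I(W)$.

Put $K^0=\bigcup_v\{v\}\times C_v$, $K^{n+1}=\mathit{Prune}(K^n)$, and $K^\infty=\bigcap_nK^n$. A point is *initial* if its vertex is in $V_0$.

**Lemma 6.** *The fibre of $K^n$ over each vertex is a computable rational polytope, and $\mathit{Prune}(K^\infty)=K^\infty$.*

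*Proof.* Write $K_u$ for the fibre of $K$ over $u$, and suppose that all fibres are rational polytopes. The mean vectors of the distributions allowed in Step form the polytope
$$\sum_{B:\,P(e)(B)>0}P(e)(B)\cdot\operatorname{conv}\bigcup_{u\in B}K_u ,$$
which is empty if some summand is empty. Those allowed in Escape form the convex hull of finitely many rational polytopes. The vectors dominated on given coordinates by some point of a rational polytope form a computable rational polyhedron. The first claim follows by induction.

For a decreasing sequence of compact sets $X_n\subseteq\mathbb R^D$, Carathéodory's theorem gives $\bigcap_n\operatorname{conv}X_n=\operatorname{conv}\bigcap_nX_n$. Let $\xi\in K^\infty$. For each condition, take the mean vectors witnessing it in the sets $K^n$, block by block in the case of Step. Their limits along a convergent subsequence witness the condition in $K^\infty$. ∎

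**Proposition 7.** *If the contract has a solution, then every $K^n$ contains an initial point.*

*Proof.* Take a solution whose guards are given by (2). We show by induction on $n$ that $\xi(s)=(v(s),x(s))$ belongs to $K^n$ for every state $s$. The case $n=0$ is (S1). Assume the claim for $n$, and fix $s$.

The expectation of a random vector with values in a compact subset of $\mathbb R^D$ is a finite convex combination of points of that subset. Applying this to the successors of $s$, conditioned on each block, we obtain Step from (S2).

For Escape, let $W$ be a trap with $v(s)\in V(W)$. We define a scheduler that plays only edges of $W$ up to the first time $\sigma\le\infty$ at which the vertex is outside $V(W)$. It works in finite phases, devoted cyclically to the edges $e\in W$. A phase for $e$ that starts in a state $t$ lasts at least one step and plays $e$ with probability at least $h_{W,e}(t)/2$. To obtain such a phase, truncate an almost optimal scheduler for $h_{W,e}(t)$, and replace its choices outside $W$ by choices in $W$ at the vertices of $V(W)$.

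Each coordinate of $I(W)$, stopped at $\sigma$, is a bounded submartingale. Let $X\in[0,1]^{I(W)}$ be their almost sure limit. Then $x_i(s)\le\mathbb E X_i$ for $i\in I(W)$. It remains to show that $X$ almost surely lies in the projection of the compact set $\mathit{Esc}_W(K^n)$. There are three cases.

- If $\sigma<\infty$, then $s_\sigma$ was reached through an edge of $W$, so its block meets $V(W)$. The point $\xi(s_\sigma)$ satisfies (E1).
- Suppose that $\sigma=\infty$ and all edges of $W$ are played infinitely often. By (S3), almost surely every accumulation point of $\xi(s_0),\xi(s_1),\ldots$ satisfies (E2).
- Suppose that $\sigma=\infty$ and some $e\in W$ is played only finitely often. By the conditional Borel–Cantelli lemma, the values of $h_{W,e}$ at the starts of the phases for $e$ are almost surely summable. So some accumulation point satisfies (E3).

In the last two cases, the accumulation point lies in $K^n$, has its vertex in $V(W)$, and projects to $X$. ∎

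### 5.3 Adding Lotteries to a Skeleton

**Proposition 8.** *If every $K^n$ contains an initial point, then the contract has a finite $\varepsilon$-solution for every $\varepsilon>0$.*

*Proof.* It suffices to construct a finite $4\varepsilon$-solution for each $\varepsilon<\frac14$.

By compactness, $K^\infty$ contains an initial point $\xi_0$. By Lemma 6, we can turn $K^\infty$ into a system. At each point $\xi$, choose one *step move* for each input $a$, with active set $\mathit{Act}(v(\xi),a)$. Also choose one *escape move* for each trap $W$ with $v(\xi)\in V(W)$, with active set $I(W)$. Apply Corollary 5 to get a skeleton rooted at $\xi_0$ and vectors $z(\nu)$.

The controller cannot perform an escape move in one step, because its outcomes lie in unrelated blocks. Instead, it tries the outcomes one after another, each with a small probability, as their blocks come up.

*The controller.* A *lottery* is a pair $\ell=(\nu_\ell,W_\ell)$ of a node and a trap with $v(\nu_\ell)\in V(W_\ell)$. The corresponding escape move leads to *targets* $\nu_{\ell,1},\ldots,\nu_{\ell,r_\ell}$ with positive probabilities $\mu_{\ell,1},\ldots,\mu_{\ell,r_\ell}$. By Corollary 5(a),
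$$\sum_{k=1}^{r_\ell}\mu_{\ell,k}\big(z_i(\nu_{\ell,k})-z_i(\nu_\ell)\big)\ge0\qquad\text{for } i\in I(W_\ell).\tag{3}$$
Let $\theta=\varepsilon/(1+\text{number of lotteries})$.

A state of the controller consists of a node $\nu$ and, for each lottery $\ell$, a pointer $k_\ell\in\{1,\ldots,r_\ell\}$ and a waiting list $U_\ell\subseteq W_\ell$. Its vertex is $v(\nu)$. The initial state is any state whose node is the root. On input $a$, the controller acts as follows.

1. It samples a *proposal* $\nu'$ by performing the step move for $a$ in the skeleton.
2. A lottery $\ell$ is *enabled* if $U_\ell=\emptyset$, the vertices of $\nu'$ and $\nu_{\ell,k_\ell}$ lie in the same block, and $z_i(\nu')=z_i(\nu_\ell)$ for all $i\in I(W_\ell)$. The controller chooses uniformly among the enabled lotteries and the option *pass*.
3. If it passes, the new node is $\nu'$. If it chooses $\ell$, the new node is $\nu_{\ell,k_\ell}$ with probability $\theta\mu_{\ell,k_\ell}$, and $\nu'$ otherwise. For both outcomes, $k_\ell$ advances cyclically and $U_\ell$ becomes $W_\ell$.
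4. The edge $(v(\nu),a)$ is removed from the waiting lists of all lotteries that were not chosen.

A lottery never changes the block of the proposal, so this is a controller for the game.

*The promises.* For each state, lottery $\ell$, and coordinate $i$, define a correction
$$b_{\ell,i}=\begin{cases}-\theta\sum_{k<k_\ell}\mu_{\ell,k}\big(z_i(\nu_{\ell,k})-z_i(\nu_\ell)\big)&\text{if } i\in I(W_\ell),\\[2pt] -\theta&\text{if } i\notin I(W_\ell)\text{ and $i$ is active on all edges of }U_\ell,\\[2pt] 0&\text{otherwise.}\end{cases}$$
Put $y_i=z_i(\nu)+\sum_\ell b_{\ell,i}$. Since $|b_{\ell,i}|\le\theta$, we have $|y_i-z_i(\nu)|\le\varepsilon$.

*Claim 1. The function $y$ satisfies (S2).*

Let $i$ be active on the edge being played. By Corollary 5(a), the expectation of $z_i(\nu')$ is at least $z_i(\nu)$. For a lottery that is not chosen, $b_{\ell,i}$ does not change, because only an edge on which $i$ is active leaves $U_\ell$. Now condition on $\nu'$ and on the choice of a lottery $\ell$, and let $k=k_\ell$.

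Suppose that $i\in I(W_\ell)$. The lottery changes the expectation of $z_i$ by $\theta\mu_{\ell,k}(z_i(\nu_{\ell,k})-z_i(\nu_\ell))$. If $k<r_\ell$, the change of $b_{\ell,i}$ cancels this exactly. If $k=r_\ell$, the two changes add up to $\theta$ times the left side of (3).

Suppose that $i\notin I(W_\ell)$. The lottery lowers the expectation of $z_i$ by at most $\theta$. The waiting list changes from $\emptyset$ to $W_\ell$, so $b_{\ell,i}$ rises from $-\theta$ to $0$. This proves Claim 1.

*Claim 2. Let $\mathcal E$ be an end component of the controller, and let $W$ be the set of edges played in it. Then $y_i\le2\varepsilon$ throughout $\mathcal E$ for every $i\in Z(W)$.*

Since $\mathcal E$ is closed under successors, $W$ is a trap. We use the following maximum principle. Suppose that a function satisfies the inequality of (S2) at all pairs of $\mathcal E$ whose state maximizes it over $\mathcal E$. Then the maximizers are closed under the transitions of $\mathcal E$, so the function is constant on $\mathcal E$.

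First, let $i\in I(W)$. By Claim 1, $y_i$ is constant on $\mathcal E$. Consider a pair of $\mathcal E$ with node $\nu$, and a possible proposal $\nu'$. Passing leads to a state of $\mathcal E$ with unchanged corrections, so $z_i(\nu')=z_i(\nu)$. If a lottery is chosen, both of its outcomes lie in $\mathcal E$ and have equal corrections, so the target also has this value of $z_i$. Hence $z_i$ takes a single value on all nodes and all proposals of $\mathcal E$.

Next, take any node $\nu$ occurring in $\mathcal E$, and let $\ell=(\nu,W)$. We show that some target of $\ell$ occurs in $\mathcal E$. Start at any state of $\mathcal E$. The block of its current target $\nu_{\ell,k_\ell}$ meets $V(W)$. So there is a path in $\mathcal E$ that first plays all edges of $W$ and afterwards enters that block. Either $\ell$ is chosen along this path, or it is enabled in the last step, by the previous paragraph. In both cases $\ell$ can be chosen at a pair of $\mathcal E$, and so one of its targets occurs in $\mathcal E$.

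This target is $\mathit{next}(\nu,m,\zeta)$ for the escape move $m$ and some $\zeta\in\mathit{Esc}_W(K^\infty)$. Its vertex is in $V(W)$, so (E1) fails.

Suppose that (E3) holds for the guard $f=(W,e)$. Then $y_f\ge1-2\varepsilon>\frac12$ at some state of $\mathcal E$. However, $y_f\le2\varepsilon<\frac12$ at all states with the vertex of $e$, and $\mathcal E$ contains such a state. The maximizers of $y_f$ therefore play only edges of $W\setminus\{e\}$, on which $f$ is active. The maximum principle makes $y_f$ constant, which is a contradiction.

So (E2) holds. For $i\in Z(W)\subseteq I(W)$, the constant value of $z_i$ on $\mathcal E$ is thus at most $\varepsilon$, by Corollary 5(b). This proves Claim 2.

Finally, use the promises $\max\{0,y_i-2\varepsilon\}\in[0,1]$. They are within $3\varepsilon$ of $z(\nu)$, and hence within $4\varepsilon$ of $x(\nu)\in C_{v(\nu)}$. They satisfy (S2) by Claim 1, and (S3) by Claim 2 and (F1). ∎

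## 6 Translating Formulae into Contracts

Fix a game $\mathcal G$, a formula $\varphi$, and a rational $\delta\in(0,1)$. Let $\mathit{Sub}$ be the set of state subformulae of $\varphi$, and let $\mathit{Pr}\subseteq\mathit{Sub}$ consist of those starting with $\mathsf A$ or $\mathsf E$. A set $\Gamma\subseteq\mathit{Sub}$ of *claims* is *consistent* at a vertex $v$ if its literals hold at $v$, it contains both conjuncts of each of its conjunctions, and it contains a disjunct of each of its disjunctions.

Let $\psi\in\mathit{Pr}$ have path formula $\Phi$ and bound $\rhd r_\psi$. Read $\Phi$ as an LTL formula whose atoms are its maximal state subformulae. Take an equivalent deterministic Muller automaton over $2^{\mathit{Sub}}$, with states $Q_\psi$, initial state $\iota_\psi$, and transitions $q\mapsto q\cdot\Gamma$. Choose $N$ larger than every $|Q_\psi|$, and put $\eta=\delta/(3N)$.

### 6.1 Defining the Contract

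The coordinates are the *slots* $(\psi,j)\in\mathit{Pr}\times\{1,\ldots,N\}$. Each slot runs a copy of the automaton for $\psi$. When two copies reach the same state, the lower slot takes over both obligations.

A vertex of the new game is a tuple $(v,\Gamma,\alpha,q,T)$, labelled like $v$, where

- $v\in V$, and $\Gamma$ is consistent at $v$;
- $\alpha_{\psi,j}\in\Sigma$ is an input *recommended* by slot $(\psi,j)$;
- $q_{\psi,j}\in Q_\psi$ is the automaton state *held* by that slot;
- $T_\psi\subseteq Q_\psi$ records pending almost-sure obligations.

We require $\iota_\psi$ and all members of $T_\psi$ to be held by slots of $\psi$. Let $T^+_\psi=T_\psi\cup\{\iota_\psi\}$ if $\psi\in\Gamma$ and $\psi$ has the bound ${\ge}1$. Otherwise let $T^+_\psi=T_\psi$.

A slot $(\psi,j)$ is *leading* if no slot $(\psi,j')$ with $j'<j$ holds the same state. It is *active* on input $a$ if it is leading, and either $\psi$ starts with $\mathsf A$ or $a=\alpha_{\psi,j}$.

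A block is determined by $q$, $T$, and the block of $v$ in $\mathcal G$. So the controller chooses $v$, $\Gamma$, and $\alpha$. On input $a$, the next block is $(q',T',B)$ with probability $P(v,a)(B)$, where
$$q'_{\psi,j}=\begin{cases}q_{\psi,j}\cdot\Gamma&\text{if $(\psi,j)$ is leading,}\\ \iota_\psi&\text{otherwise,}\end{cases}\qquad T'_\psi=\{q'_{\psi,j}\mid(\psi,j)\text{ is active and }q_{\psi,j}\in T^+_\psi\}.$$
Since $N>|Q_\psi|$, some slot of $\psi$ is not leading, so the requirement on held states is preserved. A vertex is initial if $v\in V_0$, $\varphi\in\Gamma$, all slots hold initial states, and all $T_\psi$ are empty.

The polytope of a vertex is given by
$$\begin{aligned}x_{\psi,j}&\le x_{\psi,j'}+\eta&&\text{if } q_{\psi,j}=q_{\psi,j'},\\ x_{\psi,j}&\ge r_\psi-\eta&&\text{if }\psi\in\Gamma\text{ and }q_{\psi,j}=\iota_\psi,\\ x_{\psi,j}&=1&&\text{if }q_{\psi,j}\in T^+_\psi.\end{aligned}\tag{4}$$
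Finally, $Z(W)$ consists of the slots in $I(W)$ for which the set of states held at the vertices of $V(W)$ is rejecting.

### 6.2 Justifying the Correctness of the Contract

**Proposition 9.** *If $\varphi$ is realizable in $\mathcal G$, then the contract has a solution.*

*Proof.* Take a controller satisfying $\varphi$. Let $\Gamma(s)$ be the set of subformulae true in $s$. For $q\in Q_\psi$, let $\mathit{Acc}(q)$ be the set of runs whose sequence of sets $\Gamma(s_n)$ is accepted from $q$.

We define *plans* at a state $s$ and their *worth* for $q\in Q_\psi$.

- If $\psi$ starts with $\mathsf E$, a plan is a deterministic scheduler, and its worth is the probability of $\mathit{Acc}(q)$ from $s$.
- If $\psi$ starts with $\mathsf A$, there is a single plan, which allows every input. Its worth is the infimum of that probability over all schedulers.

Let $\mathit{val}(s,q)$ be the supremum of the worths. Every scheduler is a mixture of deterministic ones. Hence $s\models\psi$ implies $\mathit{val}(s,\iota_\psi)\ge r_\psi$, and for the bound ${\ge}1$ it implies that some plan has worth $1$. After an input allowed by a plan, the plan has a residual at each successor, and
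$$\text{its worth for } q\ \le\ \text{the expected worth of its residual for } q\cdot\Gamma(s).\tag{5}$$

Unfold the controller into its tree of histories. The components $q$ and $T$ are dictated by the new game. We assign a plan to each slot by induction on the history, using the familiar device of resetting a strategy once it is no longer almost optimal (cf. [22]). A slot that was active in the last step keeps the residual of its plan, with two exceptions:

- the worth of the residual is below $\mathit{val}-\eta$;
- the slot holds a state of $T^+_\psi$, and the worth of the residual is below $1$.

In these cases, and also at the root and after an inactive step, the slot receives a fresh plan. This plan has worth at least $\mathit{val}-\eta/2$, and worth $1$ if the slot holds a state of $T^+_\psi$. A plan of worth $1$ exists there. For a state of $T_\psi$, take the residual of a plan of worth $1$ and use (5). For $\iota_\psi\in T_\psi^+\setminus T_\psi$, use that $\psi$ is true.

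Let $x_{\psi,j}$ be the worth of the plan of the slot, and let $\alpha_{\psi,j}$ be a first input that the plan allows. All worths lie in $[\mathit{val}-\eta,\mathit{val}]$, so (4) holds. Replacing a residual only raises the worth, so (5) gives (S2).

For (S3), fix a scheduler and a slot. By (5), during a period of activity the expected total increase due to replacements is at most $1$. Each replacement either raises the worth by at least $\eta/2$, or raises it to $1$, where it then stays. So an infinite period of activity almost surely contains only finitely many replacements.

There are countably many histories. It therefore suffices to consider the runs on which, after a fixed history, the slot remains active and keeps its plan. Let $\pi$ be that plan if $\psi$ starts with $\mathsf E$, and the continuation of the given scheduler otherwise. Along these runs, $x_{\psi,j}$ is at most the conditional $\pi$-probability of acceptance. By Lévy's law, it tends to $0$ on $\pi$-almost all rejected runs.

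In the $\mathsf E$ case, the exceptional set is null for the given scheduler too, because a history obeying a deterministic plan is no more likely under any scheduler than under that plan. Finally, if a run plays exactly the edges of $W$ infinitely often and the slot is in $Z(W)$, then the slot is eventually always active and its automaton rejects. ∎

**Proposition 10.** *The controller of any $\eta$-solution is a controller for $\mathcal G$ that satisfies $\varphi^\delta$.*

*Proof.* Projecting vertices to their first component gives a controller for $\mathcal G$. Let $\Gamma(s)$ now denote the claims at the vertex of $s$, and define $\mathit{Acc}(q)$ from these sets as before.

Fix a state $s$ and a state $q\in Q_\psi$ held at $s$. Along a run from $s$, let $q_n$ be the state of the automaton started in $q$, and let $j_n$ be the leading slot of $\psi$ holding $q_n$. That slot holds $q_{n+1}$ in the next step. So $j_n$ is always defined and never increases.

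If $\psi$ starts with $\mathsf A$, take any scheduler. If it starts with $\mathsf E$, take the scheduler that plays the input recommended by slot $j_n$. In both cases, slot $j_n$ is active at time $n$.

By (S1) and the first line of (4), a change of slot loses at most $3\eta$. Together with (S2), this shows that
$$x_{\psi,j_n}(s_n)-3\eta j_n$$
is a bounded submartingale. The index $j_n$ stabilizes. By (S3), $x_{\psi,j_n}(s_n)\to0$ on almost all runs outside $\mathit{Acc}(q)$. Therefore
$$\mathbb P(\mathit{Acc}(q))\ \ge\ x_{\psi,j_0}(s)-3\eta(N-1).\tag{6}$$

If $\psi\in\Gamma(s)$ and $q=\iota_\psi$, then $x_{\psi,j_0}(s)\ge r_\psi-2\eta$. So (6) gives $\mathbb P(\mathit{Acc}(\iota_\psi))\ge r_\psi-\delta$.

Suppose in addition that $\psi$ has the bound ${\ge}1$. Then $q_n\in T^+_\psi$ at all times. Applying (6) after each history shows that the conditional probability of acceptance is always at least $1-\delta>0$. By Lévy's law, acceptance has probability $1$.

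Now structural induction shows that $\chi\in\Gamma(s)$ implies $s\models\chi^\delta$. The Boolean cases follow from consistency. For $\psi\in\mathit{Pr}$, the induction hypothesis and monotonicity show that every run in $\mathit{Acc}(\iota_\psi)$ satisfies the relaxed path formula, and the bounds above apply. The initial state claims $\varphi$. ∎

## 7 The Decidability Results

Combining the previous sections, we obtain our main result.

**Theorem 11.** *There is an algorithm that, given a game $\mathcal G$, a PCTL\* formula $\varphi$, and a rational $\delta\in(0,1)$, always terminates and either*

- *reports correctly that $\varphi$ is not realizable in $\mathcal G$, or*
- *returns a finite controller with rational probabilities that satisfies $\varphi^\delta$.*

*In particular, if any controller satisfies $\varphi$, then a finite one satisfies $\varphi^\delta$.*

*Proof.* Construct the contract of Section 6 with tolerance $\delta/2$, and run two procedures in parallel. The first computes $K^0,K^1,\ldots$ and reports "not realizable" when some $K^n$ has no initial point. This answer is correct by Propositions 9 and 7. The second enumerates the finite controllers with rational probabilities and checks each against $\varphi^\delta$, using (F2).

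Suppose that the first procedure never stops. By Propositions 8 and 10, a finite controller with real probabilities satisfies $\varphi^{\delta/2}$. Being a controller is a rational linear condition on these probabilities. So we can approximate them arbitrarily well by those of a rational controller with the same supports.

Fix the sets of states satisfying the subformulae of $\varphi^{\delta/2}$ in the real controller. Over these sets, the path formulae are LTL properties. By (F3), a sufficiently close approximation changes their extremal probabilities by less than $\delta/2$ and preserves those equal to $1$. By structural induction and monotonicity, each state satisfying a subformula $\chi^{\delta/2}$ in the real controller satisfies $\chi^\delta$ in the rational one. Hence the second procedure stops. ∎

The theorem also solves the *exact* problem for almost all bounds. Fix a game and a formula $\varphi(r)$ whose bounds other than ${\ge}1$ are given by a parameter vector $r\in(0,1)^m$, where $m\geq 1$. Let $R$ be the set of all $r$ for which $\varphi(r)$ is realizable.

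**Corollary 12.** *The boundary of $R$ in $(0,1)^m$ is a closed set of Lebesgue measure zero. There is an algorithm that, for every rational $r$ outside this boundary, decides whether $\varphi(r)$ is realizable and, if so, returns a finite controller satisfying $\varphi(r)$ exactly.*

*Proof.* The set $R$ is downward closed. Write $\mathbf 1=(1,\ldots,1)$. If $r+t\mathbf 1$ lies in the closure of $R$ for some $t>0$, then $r$ is an interior point. So each line in direction $\mathbf 1$ meets the boundary at most once, and the boundary is null by Fubini's theorem.

For smaller and smaller $\delta$, apply Theorem 11 to both $\varphi(r)$ and $\varphi(r+2\delta\mathbf 1)$. Stop if the first call reports unrealizability or the second returns a controller. Such a controller satisfies $\varphi(r)$.

If $r$ is an interior point of $R$, the second call eventually returns a controller. If $r$ is outside the closure of $R$, then $\varphi(r)^\delta$ is unrealizable for small $\delta$, because it implies $\varphi(r-2\delta\mathbf 1)$. The first call must then report unrealizability. ∎

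Theorem 11 cannot be improved in three natural directions.

First, the tolerance cannot be zero, by [15].

Second, finite controllers cannot preserve the bound ${>}0$ as they preserve ${\ge}1$. The formula $\mathsf A_{\ge1/2}\,\mathtt G(\neg p\wedge\mathsf A_{>0}\mathtt F p)$ holds in an infinite Markov chain whose $n$-th state, $n\ge0$, leads to $p$ with probability $2^{-n-2}$. No finite chain satisfies it with any positive number in place of $\frac12$ (cf. [10]).

Third, the schedulers must be quantified operator by operator. Say that a controller satisfies $\varphi$ *chain-wise* if, for every scheduler depending only on the states visited, $\varphi$ holds in the induced Markov chain on finite state sequences. This is the style of semantics used in [9].

**Theorem 13.** *No algorithm, given $\mathcal G$, a PCTL\* formula $\varphi$, and $\delta>0$, distinguishes the case where a finite controller satisfies $\varphi$ chain-wise from the case where no controller satisfies $\varphi^\delta$ chain-wise.*

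The proof is in the Appendix.

## 8 Conclusions

Up to any positive tolerance, synthesis from PCTL\* against an adversary has the two basic properties of classical synthesis: it is decidable, and finite-state programs suffice.

The main open question is its complexity, since our termination proof uses compactness. We also do not know whether decidability extends to games with simultaneous moves, or survives when the bounds ${>}0$ are kept exact and infinite controllers are allowed.

# Appendix

## A Proof of Theorem 13

A *simple probabilistic automaton* has states $Q$, an initial state $q_{\mathrm{in}}$, accepting states $F$, an alphabet $\Lambda$, and maps $\tau_0,\tau_1:Q\times\Lambda\to Q$. For each letter, a fair coin selects which map is applied. By a theorem of Condon and Lipton [17] (see [24] for this form), no algorithm distinguishes the automata that accept some word with probability at least $\frac78$ from those that accept every word with probability at most $\frac18$.

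We let the controller spell a word. The environment stores the state of the automaton in what it *would* do on a side branch, and it may swap the two outcomes of each coin. The swapping device is in the spirit of [6].

**The game.** The inputs are the elements of $Q$. There are three *main* blocks $M_b=\{b\}\times(\Lambda\cup\{\mathit{end}\})$ for $b\in\{\mathit{in},0,1\}$, and $V_0=M_{\mathit{in}}$. The vertices $\mathit{side}$, $\mathit{stop}$, and $\mathit{show}_q$ for $q\in Q$ form singleton blocks. A main vertex is labelled by its two components, and every other vertex by its name.

- From $(b,l)$ with $l\in\Lambda$, the game moves to $\mathit{side}$ with probability $\frac12$, and to each of $M_0$ and $M_1$ with probability $\frac14$.
- From $(b,\mathit{end})$, it moves to $\mathit{side}$ or to the absorbing vertex $\mathit{stop}$, each with probability $\frac12$.
- From $\mathit{side}$, input $q$ leads to $\mathit{show}_q$. From there the game moves to $M_{\mathit{in}}$, which starts a new *pass*.

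**The formula.** Let $\mathit{may}_q=\mathsf A_{\ge1/(2|Q|)}\mathtt X\mathtt X\,\mathit{show}_q$. At every history ending in a main vertex, at least one $\mathit{may}_q$ holds. Let $\mathit{Good}$ be the disjunction of the following formulae:

- $\mathit{end}\wedge\mathit{may}_q$, for $q\in F$;
- $\mathit{in}\wedge\mathit{may}_q$, for $q\ne q_{\mathrm{in}}$;
- $l\wedge\mathit{may}_q\wedge\mathsf A_{\ge1/4}\mathtt X(0\wedge\mathit{may}_{q'})\wedge\mathsf A_{\ge1/4}\mathtt X(1\wedge\mathit{may}_{q''})$, whenever $q',q''$ are not $\tau_0(q,l),\tau_1(q,l)$ in some order.

Put $\varphi=\mathsf A_{\ge3/4}\mathtt F\,\mathit{Good}$ and $\delta=1/(8|Q|)$.

**Suppose that a word $w$ of length $n$ is accepted with probability at least $\frac78$.** Let the controller spell $w\,\mathit{end}$ in every pass, and fix any scheduler. At each main history, select a *tag* $q$ for which $\mathit{may}_q$ holds. The main histories of one pass form a binary tree of depth $n$, and each leaf is reached with probability $4^{-n}$.

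Consider a history with tag $q$, and the fraction of the leaves below it whose path from that history avoids $\mathit{Good}$. By backward induction, this fraction is at most the probability that the rest of $w$ is rejected from $q$. Indeed, it is zero at a $\mathit{Good}$ history. Any other leaf has a rejecting tag, and the children of any other inner history are tagged by the two successors of $q$.

The root is either $\mathit{Good}$ or tagged $q_{\mathrm{in}}$. So each pass meets $\mathit{Good}$ with probability at least $\frac78 2^{-n}$, and reaches $\mathit{stop}$ without meeting it with probability at most $\frac18 2^{-n}$. In all other cases a new pass begins. Hence $\mathtt F\,\mathit{Good}$ has probability at least $\frac78$.

**Suppose that every word is accepted with probability at most $\frac18$.** Fix any controller, and choose an independent fair bit $\beta(h)$ for each history $h$. Tag the histories ending in $M_{\mathit{in}}$ by $q_{\mathrm{in}}$. If $h$ has tag $q$ and letter $l$, tag all its one-step extensions into $M_b$ by $\tau_{b\oplus\beta(h)}(q,l)$. Let the scheduler $\pi_\beta$ play the tag of the preceding main history at $\mathit{side}$, and a fixed input elsewhere.

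All bounds in $\mathit{Good}^\delta$ remain positive. So, under $\pi_\beta$, the formula $\mathit{may}_q^\delta$ holds at a main history exactly when $q$ is its tag. Consequently, $\mathit{Good}^\delta$ holds only at $\mathit{end}$-histories with a tag in $F$.

The probability of an $\mathit{end}$-history depends only on the bits of earlier passes. Its tag depends only on the bits of the current pass, and is distributed as the state of the automaton after the word spelled in that pass. The expected number of visits to $\mathit{end}$ is at most $2$. Averaged over $\beta$, the probability of $\mathtt F\,\mathit{Good}^\delta$ is therefore at most $\frac14$. So for some $\beta$ it is at most $\frac14<\frac34-\delta$, and the controller does not satisfy $\varphi^\delta$ chain-wise. ∎
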